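\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Classification of Completely Solvable Nonseparable Hamiltonian Hydrodynamic Type Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all nonseparable two-component Hamiltonian hydrodynamic type systems whose conservation laws reduce to ordinary differential equations on arbitrarily large spaces of functions of one field variable. There are five classes: the quadratic class of Makridin and Pavlov, a power, an exponential and a logarithmic class, and a sporadic class defined by the tricuspidal quartic.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

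Hamiltonian systems of hydrodynamic type were introduced by B.A. Dubrovin and S.P. Novikov \cite{dn}. We study the two-component systems
\begin{equation}\label{ham}
u_t=(h_v)_x,\qquad v_t=(h_u)_x ,
\end{equation}
where $h(u,v)$ is analytic and $h_{uu}h_{vv}\not\equiv0$. A function $f(u,v)$ is a conservation law density of \eqref{ham} exactly when
\begin{equation}\label{main}
f_{uu}=Q(u,v)f_{vv},\qquad Q=h_{uu}/h_{vv}.
\end{equation}
Such densities give solutions of \eqref{ham} by the hodograph method. It is therefore important to know when \eqref{main} can be solved by means of ordinary differential equations.

P. Olver and Ya. Nutku \cite{on} constructed infinite series of densities in the \textit{separable} case $Q=q(u)R(v)$, and asked how much of their theory extends to nonseparable systems. Z.V. Makridin and M.V. Pavlov \cite{mp} found the first nonseparable class,
\begin{equation}\label{quad}
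h=A(u)v^2+B(u)v+C(u).
\end{equation}
It has two densities of each degree in $v$, obtained from linear ODEs of second order. It includes the two-layer non-Boussinesq system, whose densities had been found to first order in the Boussinesq parameter in \cite{cfo}. The recent series of \cite{am} for monomial Hamiltonians belong to the separable case. We know of no earlier classification.

\textbf{We prove} that, up to projective transformations of $v$ and passage to a commuting flow, exactly four further classes have the property behind the construction of \cite{mp}. They are
\begin{equation}\label{new}
h=A(u)\Phi(v)+C(u),
\end{equation}
where $A$ and $C$ are arbitrary and $\Phi$ is one of the following functions:
\begin{itemize}
\item the power $\Phi=v^m$, where $m\in\C$ and $m\neq0,\pm1,\pm2$;
\item the exponential $\Phi=e^v$;
\item the logarithm $\Phi=\ln v$;
\item the algebraic function given parametrically by
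\begin{equation}\label{spor}
v=\tau^3-6\tau-3\tau^{-1},\qquad \Phi=\tau+\tau^{-1}.
\end{equation}
\end{itemize}

The mechanism is easy to see for $\Phi=e^v$. The substitution $f=G_2(u)e^{2v}+G_1(u)e^v+G_0(u)$ turns \eqref{main} into
\begin{equation*}
AG_2''=4A''G_2,\qquad AG_1''=A''G_1+4C''G_2,\qquad AG_0''=C''G_1 .
\end{equation*}
There are as many equations as unknowns, and the same is true for polynomials in $e^v$ of every degree. The main difficulty is to show that the list is exhaustive, because nothing is assumed about the functions of $v$ in the substitution. This is Theorem~\ref{t1}. It also shows that in all five classes the particular solutions sum to the general local analytic solution, as was expected in \cite{mp} for \eqref{quad}.

Two further results remove the assumption that the substitution gives a closed system. If a class contains arbitrary functions of $u$ linearly in $Q$, then infinitely many densities of the form $\sum_j G_j(u)\phi_j(v)$ already force it into the list (Theorem~\ref{t2}). For densities polynomial in $v$ there is a sharp gap: outside the quadratic class at most about two thirds of them survive (Theorem~\ref{t3}).

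Reduction on invariant subspaces is a standard method, see \cite{gs}. Operators preserving spaces of polynomials or monomials were studied in \cite{tu,pt}, and the flags of our first four classes are of this familiar kind. The flag of the fifth is one of the exceptional flags of codimension two considered in \cite{gkm}. The idea of applying results on sums of integer sets to orders of functions is taken from \cite{bsz,bcz}.

\section{Reducing Spaces and Complete Solvability}

By Tsarev's generalised hodograph method \cite{ts}, a solution $f$ of \eqref{main} generates a flow commuting with \eqref{ham}, and the formulae
\begin{equation}\label{hod}
t=f_{vv}/h_{vv},\qquad x=f_{uv}-t\,h_{uv}
\end{equation}
define a solution of \eqref{ham} wherever they can be inverted. So we deal with \eqref{main} only. We work locally over $\C$: the function $Q$ is holomorphic in a product of two discs, which may be replaced by smaller ones. Angle brackets denote linear spans over $\C$, and the product of two spaces of functions is the span of the products of their elements.

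Let $\cR$ be the span of the functions $v\mapsto Q(u,v)$ for all $u$. The separable case is $\dim\cR=1$. We make the notion of solvability of \cite{mp} precise as follows.

\medskip
\textit{A finite-dimensional space $W$ of holomorphic functions of $v$ is called \textbf{reducing} if $\cR W_{vv}\subset W$. Equation \eqref{main} is called \textbf{completely solvable} if some disc carries reducing spaces of arbitrarily large dimension.}
\medskip

Thus $W=\langle\phi_1,\dots,\phi_n\rangle$ is reducing when the substitution $f=\sum G_j(u)\phi_j(v)$ turns \eqref{main} into $n$ linear ODEs of second order with no further constraints. It then gives $2n$ independent densities. We do not require the ODEs to be triangular. The space $\langle1,v\rangle$ is reducing, and so is a sum of reducing spaces. Separable equations are completely solvable, since each solution of $R\phi_{vv}=\lambda\phi$ spans a reducing space.

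The \textit{projective transformations}
\begin{equation}\label{proj}
\tilde v=\frac{c_1v+c_2}{c_3v+c_4},\qquad \tilde f=\frac{f}{c_3v+c_4},\qquad \tilde Q=Q\,\tilde v_v^{\,2}
\end{equation}
preserve the form of \eqref{main} and take reducing spaces to reducing spaces. For any parameter $\tau$ on the $v$-disc they leave $\cR/v_\tau^2$ unchanged.

\begin{theorem}\label{t1}
A nonseparable equation \eqref{main} is completely solvable if and only if a projective transformation brings $Q$ to one of the forms
\begin{align*}
\mathrm{I.}\quad &Q=a(u)v^2+b(u)v+c(u),\\
\mathrm{II.}\quad &Q=a(u)v^2+b(u)v^{2-m},\qquad m\ne0,\pm1,\pm2,\\
\mathrm{III.}\quad &Q=a(u)+b(u)e^{-v},\\
\mathrm{IV.}\quad &Q=v^2\bigl(a(u)\ln v+b(u)\bigr),\\
\mathrm{V.}\quad &Q=v_\tau^2\bigl(a(u)(\tau^2+1)+b(u)\tau\bigr),\qquad v=\tau^3-6\tau-3\tau^{-1}.
\end{align*}
Each such $Q$ comes from a Hamiltonian \eqref{quad} or \eqref{new}. In each class the ODEs can be taken triangular, and every analytic solution of \eqref{main} is locally a convergent series in the particular solutions that they give.
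\end{theorem}

The five classes are pairwise inequivalent, see Appendix A. Here we prove all the assertions of the theorem except necessity, which is the subject of the next section.

\medskip
\textbf{Hamiltonians.} For \eqref{quad} one has $Q=(A''v^2+B''v+C'')/(2A)$, and for \eqref{new} one has $Q=(A''\Phi+C'')/(A\Phi_{vv})$. For the function \eqref{spor},
\begin{equation*}
v_\tau=\frac{3(\tau^2-1)^2}{\tau^2},\qquad \Phi_v=\frac1{3(\tau^2-1)},\qquad \Phi_{vv}=-\frac{2}{\tau v_\tau^2}.
\end{equation*}
So the forms II--V read $Q=\lambda(a\Phi+b)/\Phi_{vv}$ with $\lambda=m(m-1),\,1,\,-1,\,-2$ respectively. Given $a$ and $b$, it suffices to solve $A''=\lambda aA$ and $C''=\lambda bA$. Class I is treated in the same way.

\medskip
\textbf{Reducing spaces.} Put $\phi_k=v^k$ in class I and $\phi_k=\Phi^k$ in classes II--IV, where $k\ge0$. Then $Q\,(\phi_k)_{vv}$ equals
\begin{align*}
\mathrm{I.}\quad &k(k-1)\,(a\phi_k+b\phi_{k-1}+c\phi_{k-2}),\\
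\mathrm{II.}\quad &mk(mk-1)\,(a\phi_k+b\phi_{k-1}),\\
\mathrm{III.}\quad &k^2\,(a\phi_k+b\phi_{k-1}),\\
\mathrm{IV.}\quad &-ka\phi_k+k\bigl((k-1)a-b\bigr)\phi_{k-1}+k(k-1)b\phi_{k-2}.
\end{align*}
In class V put $\phi_k=(k-1)\tau^{k+1}-(k+1)\tau^{k-1}$, so that $\phi_0=-\Phi$ and $\phi_1=\phi_{-1}=-2$. We have
\begin{equation*}
(\phi_k)_v=\frac{(k^2-1)\tau^k}{3(\tau^2-1)},\qquad v_\tau^2(\phi_k)_{vv}=(k^2-1)\bigl((k-2)\tau^{k-1}-k\tau^{k-3}\bigr),
\end{equation*}
and therefore
\begin{equation}\label{recV}
Q\,(\phi_k)_{vv}=(k+1)\bigl((k-2)a\phi_k+(k-1)b\phi_{k-1}+ka\phi_{k-2}\bigr).
\end{equation}
In every class the spaces $\langle\phi_0,\dots,\phi_n\rangle$ with $n\ge1$ are reducing. The ODEs are triangular, provided that in class V the basis is ordered as $\phi_1,\phi_0,\phi_2,\phi_3,\dots$. The diagonal equations have the form $G''=\mathrm{const}\cdot a(u)G$. Once they are solved, the rest is done by quadratures.

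\medskip
\textbf{General solution.} Let $\psi=v$ in class I, $\psi=\Phi$ in classes II--IV, and $\psi=\tau^3-3\tau$ in class V. Then $\psi$ is a local coordinate, and every polynomial in $\psi$ is a finite combination of the $\phi_k$. In class V this holds because the $\phi_k$ span all elements of $\tau^{-1}\C[\tau]$ whose derivative vanishes at $\tau=\pm1$.

Fix a point $(u_0,v_0)$ and put $\psi_k=(\psi-\psi(v_0))^k$. The triangular systems give solutions $f_k^0$ and $f_k^1$ whose Cauchy data $(f,f_u)$ at $u=u_0$ are $(\psi_k,0)$ and $(0,\psi_k)$. The Cauchy data of any solution $f$ analytic near $(u_0,v_0)$ expand in Taylor series $\sum\alpha_k\psi_k$ and $\sum\beta_k\psi_k$, which converge uniformly in a neighbourhood of $v_0$. By the linear Cauchy--Kovalevskaya theorem \cite[\S9.4]{ho}, bounded holomorphic data in this neighbourhood give a solution in a fixed neighbourhood of $(u_0,v_0)$, bounded there by a constant times the supremum of the data. Applying this to the remainders of the two series, we obtain
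\begin{equation*}
f=\sum_{k=0}^\infty\bigl(\alpha_kf_k^0+\beta_kf_k^1\bigr)
\end{equation*}
uniformly near $(u_0,v_0)$.

\section{Completeness of the List}

Let $\dim\cR\ge2$ and let \eqref{main} be completely solvable. Taking sums, we obtain an increasing sequence of reducing spaces which contain $1$ and $v$ and whose dimensions are at least $8$ and tend to infinity. The letter $W$ denotes a member of this sequence, and $d=\dim W_{vv}=\dim W-2$.

The values $m=\pm1,\pm2$ may be admitted in class II during the proof. Indeed, $m=1,2$ belong to class I, and $\tilde v=1/v$ changes the sign of $m$.

For a finite-dimensional space $E$ of meromorphic functions, let $\nu(E)$ be the set of orders of its nonzero elements at a given point. It has $\dim E$ elements. We use two classical facts.

\begin{itemize}
\item[(S)] Finite nonempty sets $X,Y\subset\mathbb Z$ satisfy $|X+Y|\ge|X|+|Y|-1$. If $|X|,|Y|\ge2$ and equality holds, then $X$ and $Y$ are arithmetic progressions with the same difference \cite[Ch.~1]{na}.
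\item[(K)] Let $U\neq0$ be a finite-dimensional space of meromorphic functions, let $z$ be a nonconstant meromorphic function, and let $P_n$ be the space of polynomials in $z$ of degree at most $n$. Then there are functions $g_i$ and integers $n_i\ge0$ with
\begin{equation}\label{kron}
U=\bigoplus_{i=1}^\kappa g_iP_{n_i},\qquad U+zU=\bigoplus_{i=1}^\kappa g_iP_{n_i+1}.
\end{equation}
\end{itemize}
Statement (K) is Kronecker's normal form \cite[Ch.~XII]{ga} for the pair of maps $1,z\colon U\to U+zU$. Only these blocks occur, because every nonzero combination of the two maps is injective and their images span the target.

By (S), the inclusion $\cR W_{vv}\subset W$ implies $\dim\cR\le3$. We first classify the two-dimensional subspaces $\cP\subset\cR$, which we call pencils. The case $\dim\cR=3$ is settled in Section~\ref{three}.

\subsection{Two Alternatives for a Pencil}

Write $\cP=\langle R,zR\rangle$ and put $L=R\,\partial_v^2$ and $U=LW$. Then $\dim U=d$ and $U+zU=\cP W_{vv}\subset W$. Hence $\kappa\le2$ in \eqref{kron}, and $U+zU=W$ if $\kappa=2$.

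Let $\{v,z\}=w_z-w^2/2$, with $w=v_{zz}/v_z$, be the Schwarzian derivative. Set
\begin{equation*}
p=R/v_z^2,\qquad s=\tfrac12p^2\{v,z\},\qquad D=p\,(\partial_z-w/2).
\end{equation*}
Since $L=p\,(\partial_z^2-w\partial_z)$, we have the operator identities
\begin{equation}\label{id}
[L,z]=2D,\qquad [D,z]=p,\qquad pL=D^2-p_zD+s,
\end{equation}
and for every function $y(z)$
\begin{equation}\label{leib}
L(yg)=yLg+2y_zDg+y_{zz}\,pg,\qquad D(yg)=yDg+y_z\,pg .
\end{equation}
A change of basis of $\cP$ with determinant $1$ acts by
\begin{equation}\label{basis}
\tilde R=(c_3z+c_4)R,\quad \tilde z=\frac{c_1z+c_2}{c_3z+c_4},\quad \tilde p=\frac{p}{(c_3z+c_4)^3},\quad \tilde s=\frac{s}{(c_3z+c_4)^2}.
\end{equation}

\begin{lemma}\label{lat}
If the $g_i$ in \eqref{kron} are linearly independent over $\C(z)$, then the module $\Lambda=\sum_i\C[z]g_i$ is preserved by $L$, by $D$ and by multiplication by $p$.
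\end{lemma}

\begin{proof}
By \eqref{leib} it suffices to show that $Lg_i$, $Dg_i$ and $pg_i$ lie in $\Lambda$. For the first two this follows from $g_i,zg_i\in W$ and \eqref{id}. For the third we use
\begin{equation}\label{dd}
2pg=L(z^2g)-2zL(zg)+z^2Lg,
\end{equation}
which gives $pg_i\in\Lambda$ when $n_i\ge1$. Since $\dim W\ge8$, the only remaining case, up to numbering, is $\kappa=2$, $n_2=0$, $n_1\ge4$. Write $pg_1=y_1g_1+y_2g_2$ with polynomials $y_1,y_2$. Formula \eqref{dd} with $g=z^3g_1$ shows that $z^3pg_1\in U+zU+z^2U$. Thus $z^3y_2\in P_2$, and $y_2=0$. So $p=y_1$ is a polynomial and $pg_2\in\Lambda$.
\end{proof}

\begin{lemma}\label{alt}
Each $W$ satisfies one of the following conditions, which do not depend on the basis of $\cP$:
\begin{itemize}
\item[\rm(A)] the $g_i$ are linearly independent over $\C(z)$, and $p,s\in\C(z)$;
\item[\rm(B)] $\kappa=2$, and $\C(z)W$ is a field of degree $\delta\le2$ over $\C(z)$.
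\end{itemize}
\end{lemma}

\begin{proof}
If the $g_i$ are dependent, then $\kappa=2$ and $1\in W\subset g_1\C(z)$. So (B) holds with $\delta=1$.

Otherwise let $\mathcal M=\C(z)\Lambda$. The functions that multiply $\mathcal M$ into itself form a field $K$ of degree at most $\kappa$ over $\C(z)$. By Lemma~\ref{lat} and \eqref{leib}, the operators $L$, $D$ and $p$ preserve $\mathcal M$. Hence $K$ contains $p$ and $pp_z=[D,p]$, and by \eqref{id} it contains $s$. If $K=\C(z)$, we have (A). If not, then $\kappa=2$, the space $\mathcal M=\C(z)W$ has dimension one over $K$, and it contains $1$. So $\mathcal M=K$ and we have (B).

Finally, $\kappa=\dim\cP W_{vv}-d$, and the $g_i$ are independent exactly when $\C(z)\cP W_{vv}$ has dimension $\kappa$ over $\C(z)$. Together with \eqref{basis} this shows that the basis plays no role.
\end{proof}

Passing to a subsequence, we assume that the same alternative holds for all $W$. In case (B) the fields increase with $W$, so we may also assume that they coincide.

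\subsection{The First Alternative}

Assume (A). The rational function $p$ preserves the free $\C[z]$-module $\Lambda$, so it is a polynomial. By \eqref{id} the same is true of $s$. This holds in every basis of $\cP$, so \eqref{basis} gives $\deg p\le3$ and $\deg s\le2$. Thus $p$ and $s$ transform as a binary cubic and a binary quadratic form. Choose the basis so that $p$ is monic of degree $3$.

\textit{We claim that $p$ and $s$ are both divisible by $(z-z_0)^2$ for some $z_0$.}

Write $Dg_i=\sum_j\mathsf B_{ij}g_j$, where $\mathsf B$ is a polynomial $\kappa\times\kappa$ matrix. The function
\begin{equation*}
2D(z^{n_i}g_i)=L(z^{n_i+1}g_i)-zL(z^{n_i}g_i)
\end{equation*}
lies in $U+zU$. Hence $n_iz^{n_i-1}p+z^{n_i}\mathsf B_{ii}$ has degree at most $n_i+1$. It follows that
\begin{equation}\label{trace}
\tr\mathsf B=-(d-\kappa)z^2+\text{terms of lower degree}.
\end{equation}
Applying the last identity in \eqref{id} to the $g_i$, we get $\mathsf B^2-p_z\mathsf B+s\equiv0$ modulo $p$. In other words,
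\begin{equation*}
\mathsf N^2\equiv\Delta\pmod p,\qquad \mathsf N=\mathsf B-\tfrac12p_z,\qquad \Delta=\tfrac14p_z^2-s .
\end{equation*}
Here $\Delta$ does not depend on $W$. Suppose that the claim is false. Let $z_0$ be a root of $p$ of multiplicity $k$, and compute in the local ring $\C[z]/(z-z_0)^k$. There are three cases.
\begin{itemize}
\item If $k=1$, then $\tr\mathsf N$ is a sum of $\kappa$ square roots of $\Delta(z_0)$.
\item If $k\ge2$ and $s(z_0)\ne0$, then $\Delta$ has an invertible square root and $\mathsf N/\sqrt\Delta$ is an involution. Over a local $\C$-algebra an involution is diagonalisable with eigenvalues $\pm1$. So $\tr\mathsf N=j\sqrt\Delta$ with an integer $j$, $|j|\le2$.
\item If $k\ge2$ and $s$ has a simple zero at $z_0$, then so has $\Delta$. Hence $\mathsf N(z_0)$ is nilpotent and nonzero, so $\kappa=2$ and $\mathsf N(z_0)$ is not scalar. By the Cayley--Hamilton theorem $(\tr\mathsf N)\mathsf N$ is scalar. Therefore $\tr\mathsf N=0$.
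\end{itemize}
Thus $\tr\mathsf B$ takes only finitely many values modulo the cubic $p$ as $W$ varies. This contradicts \eqref{trace}, because $d\to\infty$. The claim is proved.

Now move $z_0$ to infinity by \eqref{basis}. Then $\deg p\le1$ and $s$ is constant. After a shift of $z$ and a rescaling of $R$, either $p=1$ and $\{v,z\}=\mathrm{const}$, or $p=z$ and $\{v,z\}=\mathrm{const}/z^2$. The Schwarzian determines $v$ up to \eqref{proj}, and $\cP=v_z^2\langle p,zp\rangle$. We obtain four possibilities, with nonzero constants $\lambda$ and $m$:
\begin{equation*}
\begin{array}{llll}
p=1, & v=z, & \cP=\langle1,v\rangle & \text{(class I)},\\
p=1, & v=e^{\lambda z}, & \cP=\langle v^2,v^2\ln v\rangle & \text{(class IV)},\\
p=z, & v=z^{1/m}, & \cP=\langle v^{2-m},v^2\rangle & \text{(class II)},\\
p=z, & v=\ln z, & \cP=\langle e^{-v},1\rangle & \text{(class III)}.
\end{array}
\end{equation*}

\subsection{The Second Alternative}

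Assume (B). Let $\Gamma$ be the compact Riemann surface of the field $K=\C(z)W$, and let $\gamma$ be its genus. The field $K$ contains $v$, so it is closed under $\partial_v$. It contains $\cP$ because $\cP W_{vv}\subset W$. If $\delta=2$, then $g_1,g_2$ are independent over $\C(z)$, so Lemma~\ref{lat} applies in every basis of $\cP$, with $\Lambda=\C[z]W$.

Take a point of $\Gamma$ with local parameter $\varepsilon$, and write
\begin{equation*}
\nu(\langle1,v\rangle)=\{\alpha,\beta\},\quad \mu=\beta-\alpha>0,\qquad \nu(\cP/v_\varepsilon^2)=\{\ell,\ell+r\},\quad r>0.
\end{equation*}
Here $\mu\le\deg v$ and $r\le\delta$ are the local degrees of the maps $v$ and $z$. We have $\alpha\beta=0$ and $v_{\varepsilon\varepsilon}/v_\varepsilon=(\alpha+\beta-1)/\varepsilon+O(1)$. Hence
\begin{equation}\label{ord}
v_\varepsilon^2\,\partial_v^2\,(\varepsilon^j+\dots)=(j-\alpha)(j-\beta)\,\varepsilon^{j-2}+\dots .
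\end{equation}
The set $S=\nu(W)\setminus\{\alpha,\beta\}$ has $d$ elements, and by \eqref{ord}
\begin{equation}\label{sum}
S+\{0,\ \ell-2,\ \ell+r-2\}\subset\nu(W),\qquad |\nu(W)|=d+2 .
\end{equation}

\begin{lemma}\label{loc}
At every point $\ell\ge0$. If $\ell=0$ and $r=1$, then $\mu=1$. If $\ell<2$, then $\min\nu(W)=\alpha$. There is a point with $\ell\ge2$.
\end{lemma}

\begin{proof}
Take $W$ with $d\ge\deg v$. If the three shifts in \eqref{sum} are not distinct, then $\ell=2$ or $\ell=2-r$. If they are distinct, then by (S) the shifts, the set $S$ and the set $\nu(W)$ are progressions with the same difference, and \eqref{sum} is an equality. The shift $0$ cannot be the middle one, for then $\alpha$ and $\beta$ would be the two ends of $\nu(W)$ and $\mu\ge d+1$. So the difference is $r$, the numbers $\alpha,\beta$ are neighbours in $\nu(W)$, and $\ell=2-2r$ or $\ell=2+r$. In particular $\mu=r$ whenever $\ell=2-2r$, which proves the second assertion.

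The only possible negative value is $\ell=-2$, with $r=\mu=\delta=2$. In this case choose the basis of $\cP$ so that $z$ vanishes at the point. The orders of the elements of $\Lambda$ are then bounded below. Some of them are odd, since $\C(z)\Lambda=K$ and all elements of $\C(z)$ have even order. But $\alpha$ and $\beta$ are even, so by \eqref{ord} the operator $L$ lowers every odd order by exactly $4$. This contradicts $L\Lambda\subset\Lambda$.

If $\ell<2$, then \eqref{sum} shows, for every $W$, that $\min\nu(W)\notin S$. So $\min\nu(W)=\alpha$. If this held at all points, the poles of the elements of $W$ would be bounded by those of $v$, and $\dim W$ would be bounded.
\end{proof}

At each point $\ell=\operatorname{ord}R-2\operatorname{ord}dv+\min(0,\operatorname{ord}z)$. Summing over $\Gamma$ gives
\begin{equation}\label{deg}
\sum\ell=4-4\gamma-\delta .
\end{equation}
By Lemma~\ref{loc} the sum is positive, so $\gamma=0$. Choose a coordinate $\tau$ on the sphere $\Gamma$ with $\ell\ge2$ at $\tau=\infty$, and put $\Pi=\cP/v_\tau^2$. Since $\ell\ge0$ at the finite points and $\cP/v_\varepsilon^2=\tau^{-4}\Pi$ for $\varepsilon=1/\tau$, the space $\Pi$ consists of polynomials in $\tau$ of degree at most $2$.

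Recall a consequence of the Riemann--Hurwitz formula. Up to \eqref{proj}, a rational function with no critical points outside $\{0,\infty\}$ is a power of $\tau$, and one with at most one critical point is $\tau$ itself.

\medskip
\textbf{The case $\delta=1$.} Here $r=1$ everywhere. By \eqref{deg} at most one finite point has $\ell>0$, and by Lemma~\ref{loc} no other finite point is critical for $v$. If there is no such point, we may take $v=\tau$, and $\cP$ belongs to class I. Otherwise put this point at $\tau=0$. Then $\Pi=\langle\tau,\tau^2\rangle$, and we may take $v=\tau^n$. So $\cP=\langle v^{2-1/n},v^2\rangle$ belongs to class II.

\medskip
\textbf{The case $\delta=2$.} By \eqref{deg}, $\ell=2$ at infinity and $\ell=0$ at all finite points. The map $z$ has exactly two critical points. By Lemma~\ref{loc}, every finite critical point of $v$ is one of them.

If $\infty$ is critical for $z$, put the other critical point at $\tau=0$. Then $\Pi=\langle1,\tau^2\rangle$, and we may take $v=\tau^n$. So $\cP=\langle v^{2-2/n},v^2\rangle$ belongs to class II.

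Otherwise put the critical points of $z$ at $\tau=\pm1$. Then
\begin{equation*}
\Pi=\langle(\tau-1)^2,(\tau+1)^2\rangle=\langle\tau^2+1,\tau\rangle .
\end{equation*}
We compute $\{v,\tau\}$ near $\tau=1$. The Schwarzian is invariant under \eqref{proj}, so we may assume that $v$ is finite at this point, that is, $\alpha=0$ and $\beta=\mu$. Choose the basis
\begin{equation*}
R=(\tau+1)^2v_\tau^2,\qquad z=\zeta^2,\qquad \zeta=\frac{\tau-1}{\tau+1}.
\end{equation*}
Then $p=(\tau+1)^2z_\tau^2=4z+4z^2-8\zeta^3$. The module $\Lambda$ contains $1$, so by Lemma~\ref{lat} it contains $\zeta^2$ and $\zeta^3$. By Lemma~\ref{loc} its elements have no pole at $\tau=1$. By \eqref{ord}, the operator $L$ lowers every order other than $0$ and $\mu$ by exactly $2$.

If $\mu=1$, the Schwarzian is regular at $\tau=1$. Let $\mu>1$. Then $\Lambda$ has no element of order $1$, because its image under $L$ would have a pole. Since $1\in\Lambda$, all elements of $\Lambda$ have zero derivative at $\tau=1$. In particular $L\zeta^3$ does not have order $1$, which forces $\mu=3$. Write $\varepsilon=\tau-1$ and $v_{\tau\tau}/v_\tau=2/\varepsilon+c_0+O(\varepsilon)$. Then
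\begin{equation*}
L\zeta^2=(\tau+1)^2\Bigl(\partial_\tau^2-\frac{v_{\tau\tau}}{v_\tau}\partial_\tau\Bigr)\zeta^2=-2-2(1+c_0)\varepsilon+O(\varepsilon^2).
\end{equation*}
Hence $c_0=-1$. The same argument applies after the reflection $\tau\mapsto-\tau$. So at each of the points $\tau=\pm1$ the function $\{v,\tau\}$ is either regular or has the principal part
\begin{equation*}
-\frac{4}{(\tau\mp1)^2}\pm\frac{2}{\tau\mp1}.
\end{equation*}
It has no other finite poles, and it is $O(\tau^{-2})$ at infinity because $v$ is rational. It is therefore the sum of its principal parts, and its residues add up to zero. Thus either both poles are absent or both are present:
\begin{equation*}
\{v,\tau\}=0\qquad\text{or}\qquad\{v,\tau\}=-\frac{4(\tau^2+3)}{(\tau^2-1)^2}.
\end{equation*}
In the first case we may take $v=\tau$, which gives class I. The second expression is the Schwarzian of $\tau^3-6\tau-3\tau^{-1}$, which gives class V. This proves necessity when $\dim\cR=2$.

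\subsection{Three Independent Coefficients}\label{three}

Let $\dim\cR=3$. Choose a pencil $\cP=\langle R,zR\rangle\subset\cR$ whose elements all vanish at some point of the disc. Then $1\notin\cP W_{vv}$, so $\kappa=1$. Thus $W_{vv}=gP_{d-1}$ for some function $g$, and $RgP_d$ has codimension one in $W$.

For $R_0\in\cR$ the space $R_0gP_{d-1}\subset W$ has dimension $d\geq2$, so it meets $RgP_d$ nontrivially. Hence $R_0/R\in\C(z)$. By (S) we have $W=\cR W_{vv}$, so $W\subset Rg\,\C(z)$. Since $1\in W$, it follows that $W\subset\C(z)$. Consequently $v$, $W_{vv}$ and $\cR$ lie in $\C(z)$ as well.

At any point of the $z$-sphere the set $\nu(W_{vv})=\nu(gP_{d-1})$ consists of consecutive integers. By \eqref{ord} so does $S=\nu(W)\setminus\{\alpha,\beta\}$. Now (S) gives, for some $\ell$,
\begin{equation*}
\nu(\cR/v_\varepsilon^2)=\{\ell,\ell+1,\ell+2\},\qquad \nu(W)=S+\{\ell-2,\ell-1,\ell\}.
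\end{equation*}
Since $S\subset\nu(W)$, we have $\ell\in\{0,1,2\}$. The value $\ell=1$ would give $\mu=d+1$, which is impossible for large $W$. The other two values give $\mu=1$. So $v$ has no critical points and is a coordinate on the sphere.

As in Lemma~\ref{loc}, some point has $\ell=2$. Move it to $v=\infty$ by \eqref{proj}. Then the elements of $\cR$ have no finite poles and are $O(v^2)$ at infinity, so $\cR=\langle1,v,v^2\rangle$. This completes the proof of Theorem~\ref{t1}.\qed

\medskip
No fixed finite dimension can replace the hypothesis of Theorem~\ref{t1}. For every $n\ge2$ the space $\langle1,v^{1/n},v^{2/n},\dots,v\rangle$, of dimension $n+1$, is reducing for $\cR=\langle v^{2-1/n},v^2,v^{2+1/n}\rangle$. This $\cR$ is not equivalent to $\langle1,v,v^2\rangle$, because the ratio $v^{1/n}$ of two of its elements is not rational in $v$.

\section{Finite Sums and Polynomial Conservation Laws}

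We now drop the assumption that the substitution gives a closed system of ODEs. Call a solution of \eqref{main} \textit{finite} if it is a finite sum $\sum_jG_j(u)\phi_j(v)$.

Functions $a_1(u),\dots,a_n(u)$ are \textit{differentially independent} if they and all their derivatives satisfy no polynomial relation over $\C$. This holds, for instance, when their Taylor coefficients at some point are algebraically independent over $\mathbb Q$. Indeed, a relation over $\C$ would make a Wronskian of differential monomials vanish, and that is a relation over $\mathbb Q$.

\begin{theorem}\label{t2}
Let $R_1(v),\dots,R_n(v)$ be linearly independent, $n\ge2$, and let $Q=\sum a_i(u)R_i(v)$. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] for some differentially independent $a_i$, equation \eqref{main} has infinitely many linearly independent finite solutions in some product of discs;
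\item[\rm(ii)] this is true for all analytic $a_i$;
\item[\rm(iii)] after a projective transformation, $Q$ has one of the forms {\rm I--V} for all $a_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Section 2 shows that (iii) implies (ii), and (ii) implies (i). Assume (i). We show that for every finite solution $f$ the functions $f(u,\cdot)$ lie in a reducing space. A reducing space $W$ carries only $2\dim W$ independent solutions, so Theorem~\ref{t1} then gives (iii).

Let $E$ be a finite-dimensional space containing all $f(u,\cdot)$. On $E$ write $R_i\partial_v^2=M_i+N_i$, where $M_i$ takes values in $E$ and $N_i$ in a complement of $E$. The vector $y(u)=(f,f_u)\in E\oplus E$ satisfies $y'=My$ and $Ny=0$, where
\begin{equation*}
M(\phi,\chi)=\Bigl(\chi,\sum a_iM_i\phi\Bigr),\qquad N(\phi,\chi)=\sum a_iN_i\phi .
\end{equation*}
Let $\mathcal F$ be the field generated over $\C$ by all derivatives $a_i^{(j)}$, $j\ge0$. Consider the $\mathcal F$-space of row vectors $\eta$ with entries in $\mathcal F$ such that $\eta y=0$. It contains the rows of $N$ and is closed under $\eta\mapsto\eta'+\eta M$. After reordering the coordinates, it has a basis given by the rows of a matrix $Y=(I\ \ Z)$.

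We have $Y'+YM=TY$ for some matrix $T$. The first block of this equation says that $T$ is the first block of $YM$. The second block then expresses $Z'$ as a polynomial in the $a_i$ and the entries of $Z$. If $Z$ is not constant, let $a_i^{(j)}$ be a derivative of the highest order on which it depends. Then $Z'$ depends on $a_i^{(j+1)}$ while this polynomial does not, a contradiction. So $Y$ is constant.

The subspace $V=\ker Y\subset E\oplus E$ contains all $y(u)$ and satisfies $NV=0$ and $YMV=0$. Since $1,a_1,\dots,a_n$ are linearly independent, every $(\phi,\chi)\in V$ satisfies
\begin{equation*}
N_i\phi=0,\qquad(\chi,0)\in V,\qquad(0,M_i\phi)\in V .
\end{equation*}
Applying the second property to $(0,M_i\phi)$ gives $(R_i\phi_{vv},0)\in V$. So the projection of $V$ to the first summand is the required reducing space.
\end{proof}

For the polynomial densities considered in \cite{mp} we need no assumption on $Q$ at all. Let $\mathcal N(n)$ be the dimension of the space of solutions of \eqref{main} that are polynomials in $v$ of degree at most $n$. In class I we have $\mathcal N(n)=2n+2$, which is the result of \cite{mp}.

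\begin{theorem}\label{t3}
If $Q$ is not a polynomial in $v$ of degree at most $2$, then for every $n$
\begin{equation}\label{gap}
\mathcal N(n)\le 2n+2-2\Bigl\lfloor\frac{n+1}{3}\Bigr\rfloor .
\end{equation}
Equality holds for all $n$ when $Q=a(u)v^2+b(u)v^{-1}$ with $b\not\equiv0$.
\end{theorem}

\begin{proof}
If all polynomial solutions have $f_{vv}=0$, they lie in $\langle1,u,v,uv\rangle$ and \eqref{gap} is clear. Otherwise $Q=f_{uu}/f_{vv}$ is rational in $v$ and is $O(v^2)$ at infinity. By hypothesis it then has a finite pole. Over a small disc in $u$ this pole lies on a holomorphic curve $v=\theta(u)$ and has constant order $k\ge1$. Shift $u$ and $v$ so that the curve passes through the origin. Near the origin every solution polynomial in $v$ satisfies
\begin{equation*}
f_{vv}=(v-\theta(u))^k\,H(u,v)\,f_{uu},\qquad H(0,0)=c\ne0,
\end{equation*}
with $H$ holomorphic.

Give $v$ the weight $2$ and $u$ the weight $k+2$. The terms of $\theta(u)$ have greater weight than $v$. So the part $F$ of lowest weight in the Taylor series of a nonzero solution satisfies
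\begin{equation}\label{tric}
F_{vv}=c\,v^kF_{uu}.
\end{equation}
The lowest parts of the solutions of degree at most $n$ span a space of dimension $\mathcal N(n)$. It consists of polynomial solutions of \eqref{tric} of degree at most $n$ in $v$.

Write $F=\sum F_j(u)v^j$. Then $j(j-1)F_j=cF''_{j-k-2}$, so $F_j=0$ unless $j\equiv0$ or $1$ modulo $k+2$. Also $F$ is determined by $F(0,v)$ and $F_u(0,v)$. Indeed, if $F=u^iG(v)+O(u^{i+1})$ with $i\ge2$, the coefficient of $u^{i-2}$ in \eqref{tric} gives $G=0$. Therefore
\begin{equation*}
\mathcal N(n)\le2\,\#\{\,0\le j\le n:\ j\equiv0\text{ or }1\ (\mathrm{mod}\ k+2)\,\}.
\end{equation*}
The right-hand side is largest for $k=1$, where it equals the bound \eqref{gap}. For $Q=av^2+bv^{-1}$ the powers $v^j$ with $0\le j\le n$ and $j\equiv0,1\pmod3$ span a reducing space, so the bound is attained.
\end{proof}

\section{Mean Field Control with Congestion}

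Consider the optimality system of mean field type control with congestion \cite{al} in one space dimension, without viscosity and with an analytic cost $F$ depending only on the density. Let $u>0$ be the density and $v$ the gradient of the value function. Where $v>0$, the system reads
\begin{equation*}
u_t+(uH_v)_x=0,\qquad v_t+(H+uH_u)_x=0,\qquad H=-u^{-\alpha}v^m+F(u).
\end{equation*}
This is \eqref{ham} with $h=u^{1-\alpha}v^m+C(u)$, where $C=-uF$. Let $0<\alpha<1$ and $1<m<2$. Unless $u^{1+\alpha}C''$ is constant, the system is nonseparable and belongs to class II, so it is covered by neither \cite{on} nor \cite{mp}.

Its densities $f=\sum_{k=0}^nG_k(u)v^{mk}$ are given by
\begin{equation*}
G_k''+\frac{\alpha(1-\alpha)\sigma_k}{u^2}\,G_k=\sigma_{k+1}u^{\alpha-1}C''G_{k+1},\qquad\sigma_k=\frac{k(mk-1)}{m-1},
\end{equation*}
with $G_{n+1}=0$. The homogeneous equations are of Euler type. Hence for every cost $F$ all these densities are found by quadratures alone, and by Theorem~\ref{t1} their series give the general local analytic solution of \eqref{main}.

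\section{The Tricuspidal Quartic System}

Eliminating $\tau$ from \eqref{spor} gives the curve
\begin{equation*}
3\Phi^4+v\Phi^3-24\Phi^2-12v\Phi-v^2-16=0 .
\end{equation*}
It is a rational quartic with three cusps, at $\tau=\pm1$ and $\tau=\infty$. By \eqref{recV}, the function $f=\sum_{k=0}^nG_k(u)\phi_k$ is a density exactly when
\begin{align*}
G_k''&=(k+1)(k-2)aG_k+k(k+2)bG_{k+1}+(k+2)(k+3)aG_{k+2},\quad k\ne1,\\
G_1''&=b\,(3G_2-G_0)+12aG_3,
\end{align*}
where $G_k=0$ for $k>n$. The values $n\le2$ give only $1,u,v,uv$ and two Hamiltonians of the form \eqref{new}, together with their combinations.

For example, take $h=u^{1/3}\Phi(v)-u^2$. Then $a=1/(9u^2)$ and $b=u^{-1/3}$, and the homogeneous equations have the solutions $u^{(k+1)/3}$ and $u^{(2-k)/3}$. One of the densities with $n=3$ is
\begin{equation*}
f=u^{-1/3}(\tau^4-2\tau^2-3)+9u^{4/3}(\tau^3-4\tau-\tau^{-1})-6u^3 .
\end{equation*}
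By \eqref{hod} it gives the implicit solution
\begin{equation*}
t=18u-\frac{2(\tau^3-3\tau)}{u^{2/3}},\qquad x=\frac{6u^{1/3}(2\tau^2-1)}{\tau^2-1}-\frac{2(\tau^3+3\tau)}{9u^{4/3}(\tau^2-1)} .
\end{equation*}

\section{Conclusion}

The separable class of \cite{on} and the quadratic class of \cite{mp} are joined by exactly four more classes, each containing two arbitrary functions. In every nonseparable class the reduction is triangular and yields the general local analytic density. The quadratic class is the only one with three arbitrary coefficients, and up to commuting flows it is the only one with more polynomial densities than \eqref{gap} allows.

This answers the question of Olver and Nutku for the construction of densities by reduction on spaces of functions of one flat coordinate. We have not considered reductions in other coordinates, or the additional Hamiltonian structures that are also studied in \cite{on}.

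\section{Appendix A}

Here we check that the classes of Theorem~\ref{t1} are distinct. For a pencil $\langle R,zR\rangle$ the quadratic differential $\{v,z\}\,dz^2$ changes neither under \eqref{proj} nor under \eqref{basis}. With $z=\Phi$ it equals
\begin{equation*}
\frac{1-m^{-2}}{2}\,\frac{dz^2}{z^2},\qquad\frac12\,\frac{dz^2}{z^2},\qquad-\frac12\,dz^2
\end{equation*}
in classes II, III and IV respectively. The order of a pole and the leading coefficient at a double pole do not depend on the coordinate. They distinguish these classes and determine $m$ up to sign.

For a pencil contained in $\langle1,v,v^2\rangle$, the function $z$ is rational in $v$ of degree $1$ or $2$. In suitable coordinates this gives the first expression with $m=1$ or $m=2$, and these values are excluded from class II.

In class V the differential is regular at $\tau=0$ and singular at $\tau=\infty$, although both points lie over $z=\infty$. So $\{v,z\}$ is not a rational function of $z$, whereas it is rational in all the other classes.

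Finally, exchanging $u$ and $v$ replaces $Q$ by $1/Q$. In classes II--V the ratio $b/a$ is not constant, so the functions $u\mapsto1/Q(u,v)$ span an infinite-dimensional space. Hence these classes cannot be obtained from the separable or the quadratic class by this exchange.

\end{document}
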